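\documentclass[sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sq}{\mathsf{sq}}
\newcommand{\Cr}{\mathsf{cr}}
\newcommand{\Em}{\mathsf{em}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the Classification of Tilings by Asymmetric Limited-Magnitude Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameters with $\kp>\km$ for which the two-error
limited-magnitude ball $\cB(n,2,\kp,\km)$ lattice-tiles $\Z^n$. When
$\km\geq1$, we further show that this ball admits a tiling of any kind
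exactly when a perfect two-error-correcting code of length $n$ over
$\kp+\km+1$ symbols exists in the Hamming metric.

For every number of errors $t\geq2$ and all $\kp>\km$, we prove that
lattice tilings exist in only finitely many dimensions. When
$\km\geq1$ the bound is explicit, and for $t\geq3$ it excludes
non-lattice tilings too.
\end{abstract}

\maketitle

\section{Introduction}

A flash memory stores a vector of integers, and a typical error moves a
few of its entries by a small amount \cite{CSBB}. If at most $t$ entries
are affected, each rising by at most $\kp$ or falling by at most $\km$,
then the error patterns form the ball
\[\cB(n,t,\kp,\km)=\{x\in\Z^n : -\km\leq x_i\leq\kp \text{ for all } i,\ \wt(x)\leq t\},\]
where $\wt$ is the Hamming weight. Perfect codes for this channel are
the tilings of $\Z^n$ by the ball.

For $t\geq2$, Stein \cite{Ste} and Buzaglo and Etzion \cite{BE} treated
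$\cB(n,n-1,k,0)$. Wei and Schwartz \cite{WS} began the general study,
and found the dimensions in which $\cB(n,2,1,0)$ and $\cB(n,2,2,0)$
lattice-tile. Zhang, Lian and Ge \cite{ZLG} did the same for
$\cB(n,2,1,1)$. The strongest results we know for $\kp>\km$ are due to
Leung, Tao, Wang and Zhang \cite{LTWZ}. They settled $\cB(n,2,3,0)$ and
$\cB(n,2,k,k-1)$, and excluded lattice tilings by $\cB(n,2,\kp,\km)$ when
$\kp+\km+1$ is composite and $n$ exceeds a bound depending on $\kp$ and
$\km$. For $\kp=\km$, Xiao \cite{Xiao} recently excluded various residue
classes of dimensions.

We prove three results, all for $\kp>\km$. Put $q=\kp+\km+1$.
\begin{enumerate}
\item For $n\geq3$, the ball $\cB(n,2,\kp,\km)$ lattice-tiles $\Z^n$ if
and only if $\km=0$ and either $n=3$ or $(n,\kp)\in\{(5,1),(11,2)\}$
(Theorem~\ref{th:two}).
\item If $\km\geq1$, and either $t=2<n$ or $t\geq2$ and
$n\geq2t(t+q^2)$, then an arbitrary tiling exists if and only if a
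$q$-ary perfect code of length $n$ and radius $t$ exists
(Theorem~\ref{th:general}).
\item For fixed $t\geq2$, $\kp$ and $\km$, there is no lattice tiling
once $n$ is large (Corollary~\ref{cor:finite}).
\end{enumerate}
The proofs use no computer search. They start from an idea of
\cite{WS,LTWZ}, namely, that error patterns with a reversed sign are too
numerous to be distinct. We turn this into an inequality about
two-dimensional sections of the tiling that is exact enough to reach
small dimensions. To treat non-lattice tilings we average with an
invariant mean, as Chen, Huang and Luo \cite{CHL} do for Lee balls.

Section~\ref{sec:prelim} contains notation and known results, and
Section~\ref{sec:count} proves the inequality. Section~\ref{sec:non}
applies it, first to general tilings and then to lattice tilings.
Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

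We assume throughout that $n>t\geq2$ and $\kp>\km\geq0$, and abbreviate
\[a=\kp,\quad b=\km,\quad d=a-b,\quad q=a+b+1,\quad I=[-b,a],\quad I^*=I\setminus\{0\}.\]
Intervals consist of integers, and $e_1,\dots,e_n$ are the unit vectors.
Write $\cB=\cB(n,t,a,b)$, and let $\cB_k$ be the set of its words of
weight at most $k$.

Let $\cB$ tile $\Z^n$ by a set $T$ of \emph{centers}. Every $z\in\Z^n$
is uniquely $c+\beta$ with $c\in T$ and $\beta\in\cB$. We call
$\pos(z)=\beta$ the \emph{position} of $z$. A non-zero vector of
$\cB-\cB$ is \emph{forbidden}: it is not a difference of two centers.

If $T$ is a lattice, let $\phi:\Z^n\to G=\Z^n/T$ be the quotient map and
let $s_i=\phi(e_i)$. Then $\phi$ is a bijection from $\cB$ to $G$, and
we regard $\pos$ as its inverse.

\begin{theorem}\label{th:known}
The following are known.
\begin{enumerate}
\item If $b\geq1$ and $n\leq2t$, then $\cB$ does not tile $\Z^n$ \cite{WS}.
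\item If $b=0$, then $\cB$ lattice-tiles $\Z^n$ for $n=t+1$
\cite{Ste,BE}, and does not for $n=t+2$ \cite{BE}.
\item Suppose a $q$-ary perfect code of length $n$ and radius $t$ exists
in the Hamming metric. If $q$ is a prime power, then $(n,t,q)$ is
$(2t+1,t,2)$, $(23,3,2)$ or $(11,2,3)$ \cite{Tie}. If the code is a
subgroup of $\Z_q^n$, then $q$ is a prime power \cite{Len}. If $q\geq3$,
then $t=2$ \cite{Hong}.
\end{enumerate}
\end{theorem}

\subsection{Averages and Regular Tilings}

Fix a translation-invariant mean on the bounded functions on $\Z^n$, and
let $\av{f}$ be $|\cB|$ times the mean of $f$. Functions on $T$ are
extended by zero. Then $\av{1_T}=1$, so $\av{\cdot}$ counts objects per
tile. By invariance, a configuration of bounded size may be counted from
any one of its points. For a lattice tiling, these averages are finite
sums over $G$.

Call the tiling \emph{regular} if, for every $j$, the set of centers $c$
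with $c+qe_j\notin T$ has average zero.

\begin{lemma}\label{lem:reg}
A regular tiling exists if and only if a $q$-ary perfect code of length
$n$ and radius $t$ exists. If a lattice tiling is regular, then
$(n,t,q)$ is $(2t+1,t,2)$, $(23,3,2)$ or $(11,2,3)$.
\end{lemma}
\begin{proof}
Reduction modulo $q$ maps $\cB$ bijectively onto a Hamming ball. Hence,
as in the construction of \cite{WS}, perfect codes correspond to
$q\Z^n$-invariant tilings. A regular tiling has arbitrarily large boxes
with no exceptional center. A limit of its translates is therefore a
tiling $T'$ with $T'+qe_j\subseteq T'$ for all $j$. Equality holds
because both sets are tilings. A regular lattice contains $q\Z^n$, so
Theorem~\ref{th:known} gives the last claim.
\qed\end{proof}

\begin{lemma}\label{lem:descent}
Let $z\in\Z^n$ and $0\leq k\leq t-1$.
\begin{enumerate}
\item If $\wt(\pos(z))\geq k\geq1$, then at most $2k+1$ indices $l$
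satisfy $\pos(z+\omega e_l)\in\cB_k$ for some $\omega\in I^*$.
\item Let $z\notin T$, and fix $N>k$ coordinates. Among the words
$w\in\cB$ of weight $k$ supported on them, the proportion with
$\pos(z+w)\in\cB_k$ is at most $(k+1)^2/(N-k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each such $l$ choose $\omega_l$, and put $w_l=\pos(z+\omega_le_l)$.
Suppose $l\neq l'$, $l\notin\supp w_{l'}$ and $l'\notin\supp w_l$. The
two centers differ by $(w_{l'}+\omega_le_l)-(w_l+\omega_{l'}e_{l'})$,
which lies in $\cB-\cB$ and so is zero. Then the $l$th entry of $w_l$ is
$\omega_l$, and $\pos(z)=w_l-\omega_le_l\in\cB_{k-1}$, a contradiction.
So the number $r$ of indices satisfies $\binom r2\leq rk$.

For the second claim, build $w$ one random entry at a time. By the first
claim, step $r\geq1$ is the first to give a position in $\cB_r$ with
probability at most $(2r+1)/(N-k)$. Now sum over $r\leq k$.
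\qed\end{proof}

\section{A Counting Inequality}\label{sec:count}

A point is a \emph{$j$-base} if its position has weight at most $t-1$
and $j$th entry zero. If $z$ is a $j$-base, then the segment $z+Ie_j$
lies in one tile. Hence, two $j$-bases on a line in direction $e_j$ are
at least $q$ apart. Let $E_j$ be the union of these segments. A point
lies outside $E_j$ exactly when its position has weight $t$ and $j$th
entry zero.

Consider a plane parallel to $e_i$ (horizontal) and $e_j$ (vertical). A
tile that meets it does so in a \emph{square} $o+Ie_i+Ie_j$, a
\emph{cross} $(o+Ie_i)\cup(o+Ie_j)$, or a single point. We call $o$ the
\emph{middle} of the square or cross. Within the plane, $E_j$ consists
of the squares and the vertical arms of the crosses.

A \emph{window} is a triple $(o,i,j)$ in which $o$ is the middle of a
square in such a plane. We write $(x,y)$ for $o+xe_i+ye_j$. The
\emph{cells} of the window are the points
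\[(-m,\ m'+d),\qquad m,m'\in I^*,\]
and $(m,m')$ is the \emph{label} of the cell. A cell is a \emph{square
cell} if it lies in a square, a \emph{cross cell} if it lies on a
vertical arm, and \emph{empty} otherwise. Let $\Sq$, $\Cr$ and $\Em$ be
the numbers of such cells per tile, summed over all ordered pairs
$(i,j)$.

When $t=2$, the middles of squares are the centers. In this case put
$\kappa_j(c)=M-q$ if $c+Me_j$ is a $j$-base for some $M\in[q,2a]$, and
$\kappa_j(c)=d$ otherwise.

\begin{lemma}\label{lem:main}
Square cells with label $(m,m')$ and with label $(m',m)$ are equally
numerous on average. Moreover, $\Cr\geq\Em$, and for $t=2$,
\begin{equation}\label{eq:main}
\Cr-\Em\geq2\sum_j\av{\kappa_j}.
\end{equation}
\end{lemma}
\begin{proof}
Let $A_j$ be the set of points $z$ for which $z+me_j$ is a $j$-base for
some $m\in I^*$. This $m$ is unique. Put $W=\sum_j1_{A_j}$ and
$U(z)=\wt(\pos(z))$. Counting bases and windows gives $\av W=\av U$ and
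$\av{U(U-1)}=\Sq+\Cr+\Em$.

Let $z\in A_i\cap A_j$, with bases $y=z+me_i$ and $y'=z+m'e_j$. Each
base lies in a square or is the middle of a cross. They are not both
middles of crosses, since the two crosses would share the point
$y+m'e_j=y'+me_i$.

Since $d-I=I$, the cell $(m,m')$ of $(o,i,j)$ lies in $E_j$ exactly when
there is a $j$-base at $(-m,h)$ with $h-m'\in I$. Taking $z=(-m,h-m')$
matches these cells bijectively with the points $z\in A_i\cap A_j$ whose
base $y$ lies in a square. Square cells correspond to the points for
which both bases lie in squares, and this proves the first claim. It
also follows that $\av{W(W-1)}=\Sq+2\Cr$. Using $\av W=\av U$, we obtain
\[\Cr-\Em=\av{W^2-U^2}=\av{(W-U)^2}+2\av{(t-U)(U-W)}.\]

If $U(z)<t$ and $j\notin\supp\pos(z)$, then $z$ is itself a $j$-base, so
$z\notin A_j$. Hence $W\leq U$ wherever $U<t$, and the last term is
non-negative. For $t=2$, that term counts the points $c+ke_j$ with
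$k\in I^*$ that lie outside $A_j$. These are the points with
$b<k\leq b+\kappa_j(c)$.
\qed\end{proof}

\begin{lemma}\label{lem:cross}
Suppose the vertical arm of a cross contains a cell of $(o,i,j)$.
\begin{enumerate}
\item Its middle is $(-m,h)$ with $m\in I^*$, where either
$h\in[a+1,2a]$ and the arm has $2a+1-h$ cells, or $h\in[-2b,-b-1]$ and
the arm has $2b+1+h$ cells.
\item For given $o$, $j$ and $h$ in these ranges, there is no such cross
if $o+he_j\in E_j$. Otherwise there are at most $t$, and exactly two if
$t=2$. They belong to different indices $i\in\supp\pos(o+he_j)$.
\item If two such crosses in one window have middles $(x,h)$ and
$(x',h')$, with $-a\leq x\leq x'<-b$ and $h,h'>a$, then $x'>x+b$ and
$h'>h+b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The horizontal arm contains $(0,h)$. Hence $h\notin I$, and the position
of $o+he_j$ has weight $t$, $j$th entry zero and $i$th entry $m$. The
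cells on the vertical arm are those with $h-m'\in I$. This gives the
first two claims. In the third, $(x',h)$ lies on the first horizontal
arm and must avoid the second vertical arm, so $h<h'-b$. Then $(x,h')$
lies on the first vertical arm and must avoid the second horizontal arm,
so $x<x'-b$.
\qed\end{proof}

\section{Nonexistence Results}\label{sec:non}

\subsection{General Tilings}

In this subsection $b\geq1$, and $T$ is arbitrary. We begin with large
dimensions.

\begin{lemma}\label{lem:large}
If $n\geq2t(t+q^2)$, then every tiling is regular.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the average number of indices $j$ with
$c+qe_j\notin T$. The average is the same for $c-qe_j$. Put
$S=\binom{n-1}{t-2}(q-1)^{t-2}$. At most $2S$ words of $\cB_{t-2}$
vanish at a given $j$.

If $c+qe_j\in T$, then the windows $(o,i,j)$ in the tile of $c$ have no
cross cells from heights $h>a$. If $c-qe_j\in T$, they have none from
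heights $h<-b$. By Lemma~\ref{lem:cross},
\[\Cr\leq2S\,t\,\frac{a(a+1)+b(b+1)}2\,\varepsilon\leq Stq^2\varepsilon.\]

Now suppose $z=c+qe_j\notin T$. By Lemma~\ref{lem:descent}, at least
$S/2$ words $w$ of weight $t-2$ with $w_j=0$ satisfy
$\pos(z+w)\notin\cB_{t-2}$. In the window $(c+w,i,j)$, the point $(1,0)$
is a $j$-base. So the cell at $(1,a+1)$ is empty unless
$(1,q)=z+w+e_i$ is a $j$-base. By Lemma~\ref{lem:descent}, that happens
for at most $2t-1$ of the $n-t+1$ possible indices $i$. Thus
$\Em\geq S(n-3t+2)\varepsilon/2$. As $n-3t+2>2tq^2$,
Lemma~\ref{lem:main} forces $\varepsilon=0$.
\qed\end{proof}

For $t=2$ we reach every dimension. The case $d\leq b$ has a direct
proof.

\begin{lemma}\label{lem:smalld}
If $t=2$, $n\geq5$ and $d\leq b$, then every tiling is regular.
\end{lemma}
\begin{proof}
For $c\in T$ put $r_j^\pm(c)=M-q$ if $c\pm Me_j\in T$ for some
$M\in[q,2a]$, and $r_j^\pm(c)=d$ otherwise. Then
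$\av{r_j^+}=\av{r_j^-}$, and we must show that these averages vanish.

A \emph{probe} of $(c,j)$ is a point $z=c-me_j+w$, where
$b<m\leq b+r_j^-(c)$, and $w$ is either $0$ or $\omega e_l$ with
$l\neq j$ and $\omega\in[1,d]$. Since $c-z\in\cB$, a point is a probe in
at most one way. Write $z=c'+\beta$ with $\beta=\pos(z)$, and note that
$c'\neq c$.

\emph{Probes with $\beta_j\neq0$.} We claim that $(c,j)$ has at most
$(d+1)r_j^-(c)$ of these. Here
\[c'=c-Me_j+v,\qquad M=m+\beta_j,\qquad v=w-(\beta-\beta_je_j).\]
If $M<q$, then $c-c'$ is forbidden. So $q\leq M\leq a+m$, and any two
values of $M$ differ by less than $b$. If $r_j^-(c)<d$, then the center
$c-(q+r_j^-(c))e_j$ differs from $c'$ by a forbidden vector, so there
are no such probes.

Assume therefore that $r_j^-(c)=d$. Then $v\neq0$. Either $v=ue_x$ with
$|u|\leq a$ (type~1), or $v=\omega e_l-\beta_ye_y$ has weight two
(type~2). Two centers of type~2 cannot have the same $M$. Each covers at
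most two probes for every $m\geq M-a$, and none for smaller $m$. If only
type~2 occurs, the total is thus at most $d(d+1)$.

If type~1 occurs, then all centers of type~1 have the same $x$, as their
difference is otherwise forbidden. They cover only probes with $w=0$ or
$l=x$. The difference between centers of types 1 and 2 is
$\Delta e_j+ue_x-\omega e_l+\beta_ye_y$ with $|\Delta|<b$. This is
forbidden unless $y=x$ and $u+\beta_y\geq q$, in which case
$u,\beta_y>b$. There is then only one center of type~2, since two would
differ by a vector with at most four non-zero entries, all in $[-b,b]$.
It covers at most one probe for each $m$. Moreover, since $u>b$, no
center of type~1 then covers a probe with $w=0$. So there are at most
$d+1$ probes for each $m$, and the claim follows.

Consequently, at least $(n-2)d\,r_j^-(c)$ probes of $(c,j)$ have
$\beta_j=0$.

\emph{Probes with $\beta_j=0$.} Since $c-c'$ is not forbidden,
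$\beta=\beta_xe_x+\beta_ye_y$ has weight two. Write $r_x=r_x^+(c')$, and
call a pair $(x,\mu)$ \emph{active} if $b<\mu\leq b+r_x$. We have
\[c-c'=(me_j+\beta_ye_y)-(w-\beta_xe_x).\]
Put $\mu=\beta_x-w_x$. If $\mu\leq b$, this vector is forbidden. If
$\mu>b+r_x$, then $c'+(q+r_x)e_x$ is a center, and its difference from
$c$ is forbidden. So $(x,\beta_x-w_x)$ is active, and likewise
$(y,\beta_y-w_y)$.

The tile of $c'$ has $\sum_{x<y}r_xr_y$ points whose position has two
active entries. Any other probe of the present kind in this tile has,
after interchanging $x$ and $y$ if necessary, $w=\omega e_x$,
$(y,\beta_y)$ active, $r_x\geq1$ and $b+r_x<\beta_x\leq a$. For such a
probe, $c=c'+me_j+\mu e_x+\beta_ye_y$ with $m,\mu\in[b+1,a]$. Given
$(y,\beta_y)$, at most one center has this form. Hence $x$ ranges over a
set $X$ of size at most two. Each active pair $(y,\beta_y)$ therefore
accounts for at most
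\[\frac12\sum_{x\neq y}r_x+\sum_{x\in X}(d-r_x)\leq\frac{(n+1)d}2-1\]
probes. This is less than $(n-2)d$. Comparing the two counts gives
$\sum_j\av{r_j^+}=0$.
\qed\end{proof}

For $d>b$ we divide a window into regions. The \emph{corner} consists of
the cells with $m,m'>b$, that is, the points with $x\in[-a,-b-1]$ and
$y\in[a+1,a+d]$. The \emph{top} consists of the cells with
$|m|\leq b<m'$, and the \emph{side} of those with $|m'|\leq b<m$. The
remaining cells lie in the square of $o$. A window is \emph{obstructed}
if some square has its middle at $(-u,v)$ with $u\in[q,2a]$ and
$v\in[1,a]$.

\begin{lemma}\label{lem:corner}
Let $d>b$. In the corner of a window, the number of cross cells minus
the number of empty cells is at most $d$. If the window is not
obstructed, then it is at most $1$, and it is at most $0$ unless a cross
with a cell in the corner has its middle at height $h\leq a+d$.
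\end{lemma}
\begin{proof}
List the middles $(x_1,h_1),(x_2,h_2),\dots$ of the crosses with a cell
in the corner, from left to right. There is nothing to prove if there
are none. For $r\geq2$, consider the points $(x_r-1,y)$ with
$h_r-b\leq y\leq a+d$. By Lemma~\ref{lem:cross}, they lie strictly
between the vertical arms of crosses $r-1$ and $r$, where no square
fits. They are empty, and as numerous as the corner cells of cross $r$.
They also lie to the right of $x_1$ and above $h_1$. The first cross has
at most $d$ corner cells, which proves the first claim.

Suppose the window is not obstructed. Then every square meeting the
corner reaches above height $2a$. If such a square meets a column
$x_1\pm1$, it must avoid the first horizontal arm, so it lies above
height $h_1$.

If $h_1>a+d$, there is only one cross. One of the columns $x_1\pm1$
belongs to the corner, and supplies $d$ empty cells.

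If $h_1\leq a+d$, the corner cells of row $h_1$ to the right of $x_1$
are empty. If $x_1=-a$, or if column $x_1-1$ of the corner is empty, we
have found at least $d-1$ further empty cells. Otherwise one square
contains all the points $(x,a+d)$ with $-a\leq x<x_1$. No other square
meets the corner to the left of $x_1$, and this one lies above height
$h_1$. So row $h_1$ has $d-1$ empty cells.
\qed\end{proof}

\begin{lemma}\label{lem:bigd}
If $t=2$, $n\geq5$ and $d>b$, then every tiling is regular.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:main}, the top and the side have equally many square
cells on average. They also have the same size. Thus \eqref{eq:main}
becomes
\begin{equation}\label{eq:charge}
(\Cr-\Em)_{\rm corner}+2\Cr_{\rm side}-2\Em_{\rm top}-2\sum_j\av{\kappa_j}\geq0.
\end{equation}
We distribute the left-hand side among the pairs $(c,j)$. Call $(c,j)$
\emph{closed} if $c+Me_j$ is a center for some $M\in[q,2a]$,
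\emph{shifted} if such a point is a $j$-base but not a center, and
\emph{open} otherwise. Write $\kappa=\kappa_j(c)$.

\emph{Obstructions.} If $(c,i,j)$ is obstructed by the center
$c'=c-ue_i+ve_j$, then $(c',i)$ is shifted, and it determines $c$ and
$j$. So a charge of $d$ on every shifted pair pays for the corners of
the obstructed windows.

\emph{Crosses with $m>b$ and $h>a$.} If $h\leq a+d$, such a cross adds
at most $1$ to the corner term, by Lemma~\ref{lem:corner}. It has
$\max(q-h,0)$ side cells, and its horizontal arm makes $b$ top cells
with $x<0$ empty. Its net contribution is at most $1$ if $h=a+1$, and is
negative otherwise. If $h>a+d$, it contributes nothing. By
Lemma~\ref{lem:cross}, these crosses contribute at most $2$ to $(c,j)$,
and nothing when $\kappa=0$. Together with the term $-2\kappa$, the
contribution is at most $0$, and at most $2-2d$ if $(c,j)$ is open.

\emph{Crosses with $h<-b$.} These give at most $b(b+1)$ side cells for
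each pair $(c,j)$. If $c=c'+(q+\kappa')e_j$ for a closed pair $(c',j)$
with $\kappa'=\kappa_j(c')$, they give at most $2b\kappa'$, and we
charge them to $(c',j)$. The other pairs $(c,j)$ are as numerous on
average as the pairs that are not closed. So we may charge $4b\kappa$ to
every closed pair, and $2b(b+1)\leq2bd$ to every other pair.

\emph{The right half of the top.} Let $R$ count the empty cells with
$x\in[1,b]$ and $y\in[a+1,a+d]$, over all $n-1$ windows of $(c,j)$. A
non-empty cell of this region belongs to a square or cross with its
middle at some $(u,h)$, where $h\in[q,2a]$. We use three facts.
\begin{itemize}
\item For a square, either $(0,h)$ is a $j$-base lying in it, or
$u\in[b+1,2b]$.
\item The latter occurs in at most one window, which we call
\emph{special}. Indeed, $2b\leq a$, so two such centers would have a
forbidden difference.
\item A window has at most one cross with its middle in
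$[0,b]\times[q,2a]$, since any two would intersect.
\end{itemize}

If $(c,j)$ is closed, then the first $\kappa$ rows of the region lie
between two squares and are empty. So $R\geq(n-1)b\kappa$, and the total
for $(c,j)$ is at most $4b\kappa-2R\leq-4b\kappa$.

If $(c,j)$ is shifted, then its base at $(0,M)$ is the middle of a cross
in all windows but one. The whole region is empty in each of these,
except possibly the special one. So $R\geq(n-3)bd\geq2bd$, and the total
is at most $d+2bd-4bd<0$.

If $(c,j)$ is open and $b\geq2$, then $R\geq(n-2)(b-1)d$. The total is
at most $2-2d+2bd-6(b-1)d<0$.

Finally, let $(c,j)$ be open with $b=1$, and put $z=c+qe_j$. The cell at
$(1,a+1)$ is non-empty only if $z+e_i$ is a $j$-base. Then either
$z+2e_i$ is a center and the window is special, or $\pos(z)$ has weight
two and $i$th entry $-1$. Three such indices would give the forbidden
difference $2e_i-e_{i'}-e_{i''}$. So $R\geq n-3\geq2$, and the total is
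at most $2-2d+4-4<0$.

Thus every total is non-positive, and it is at most $-1$ unless
$c+qe_j\in T$. By \eqref{eq:charge}, the tiling is regular.
\qed\end{proof}

\begin{theorem}\label{th:general}
Let $\kp>\km\geq1$, $q=\kp+\km+1$ and $n>t\geq2$. Assume that $t=2$ or
$n\geq2t(t+q^2)$. Then $\cB(n,t,\kp,\km)$ tiles $\Z^n$ if and only if a
$q$-ary perfect code of length $n$ and radius $t$ exists. There is no
lattice tiling. If $t\geq3$ or $q$ is a prime power, there is no tiling
at all.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:known}, a tiling requires $n>2t$. It is then regular
by Lemmas~\ref{lem:large}, \ref{lem:smalld} and~\ref{lem:bigd}. Since
$q\geq4$, Lemma~\ref{lem:reg} and Theorem~\ref{th:known} give all the
claims.
\qed\end{proof}

\subsection{Lattice Tilings}

It remains to treat $b=0$, where $d=a$ and $q=a+1$. From now on $T$ is a
lattice, and we put $g_j=qs_j$. The tiling is regular exactly when every
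$g_j$ is zero.

\begin{lemma}\label{lem:plane}
Let $t=2$ and $b=0$. The windows $(0,i,j)$ and $(0,j,i)$ have the same
number $\sigma$ of square cells. If $\nu$ and $\nu'$ crosses,
respectively, contribute cross cells to them, then
$\sigma\leq(a-\nu)(a-\nu')$.
\end{lemma}
\begin{proof}
The point $(-u,v)$ is the middle of a square exactly when $us_i=vs_j$,
so these middles form a lattice. By disjointness, at most three squares
contain cells, with at most one of each of the following kinds:
\[\begin{array}{lll}
\text{upper:} & \text{middle }(-u,\,q+y), & u(a-y)\text{ cells},\\
\text{left:} & \text{middle }(-q-x,\,v), & (a-x)v\text{ cells},\\
\text{diagonal:} & \text{middle }(-q-X,\,q+Y), & (a-X)(a-Y)\text{ cells}.
\end{array}\]
Here $u,v\in[1,a]$ and $x,y,X,Y\in[0,a-1]$. Interchanging $i$ and $j$
exchanges the upper and left kinds, $(u,y)$ with $(v,x)$, and $X$ with
$Y$. If a diagonal square is present, then disjointness gives $X\geq u$
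when there is an upper square, and $Y\geq v$ when there is a left
square.

Write the middles of the crosses as $(-m,q+\eta)$, with $m\in[1,a]$ and
$\eta\in[0,a-1]$. By Lemma~\ref{lem:cross}, $m$ decreases strictly as
$\eta$ increases. The crosses avoid the squares, so:
\begin{itemize}
\item a diagonal square forces $m\leq X$;
\item an upper square forces $m>u$ and $\eta<y$;
\item a left square forces $m\leq x$ for all crosses, or $\eta\geq v$
for all crosses (consider the lowest one).
\end{itemize}
The transposed statements hold in the window $(0,j,i)$.

If there is no square, the claim is trivial. If there is only a diagonal
square, then $\nu\leq X$ and $\nu'\leq Y$, which suffices. If there is
only an upper square, then $\nu\leq\min(a-u,y)$ and
$\nu'\leq\max(a-u,y)$, which also suffices.

Suppose there are an upper and a diagonal square, but no left square.
Then $Y\leq y$, as the difference of the two middles would otherwise
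give a left square. Hence $\sigma\leq(a-X+u)(a-Y)$, while $\nu\leq X-u$
and $\nu'\leq Y$.

By symmetry, only the case with both an upper and a left square remains,
and we may assume $A:=x-u\geq y-v$. These two squares are disjoint, so
$A\geq0$. The constraints above give
\[\nu\leq\min(A,y),\qquad\nu'\leq\min(A,a-v).\]
The middle of a diagonal square differs from the sum of the other two
middles by less than $q$ in each coordinate, and so equals that sum.
Therefore,
\[\sigma\leq u(a-y)+(a-x)v+(a-x)\max(a-y-v,0)\leq(a-A)\max(a-y,v),\]
which is at most $(a-\nu)(a-\nu')$.
\qed\end{proof}

\begin{theorem}\label{th:two}
Let $n\geq3$ and $\kp>\km\geq0$. Then $\cB(n,2,\kp,\km)$ lattice-tiles
$\Z^n$ if and only if $\km=0$ and either $n=3$ or
$(n,\kp)\in\{(5,1),(11,2)\}$.
\end{theorem}
\begin{proof}
The tilings for $n=3$ are those of Theorem~\ref{th:known}. The other two
come from the repetition code and the ternary Golay code \cite{WS}. For
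the converse, Theorems~\ref{th:known} and~\ref{th:general} let us assume
$b=0$ and $n\geq5$. By Lemma~\ref{lem:reg}, it suffices to show that the
tiling is regular or that $(n,a)=(5,1)$.

Let $\sigma_{ij}$, $\gamma_{ij}$ and $\nu_{ij}$ be the numbers of square
cells, cross cells and contributing crosses in the window $(0,i,j)$. By
Lemma~\ref{lem:cross}, $\sum_i\nu_{ij}=2\kappa_j(0)$. The crosses of a
window have distinct heights, so
\[2\gamma_{ij}\leq2\sum_{\eta=0}^{\nu_{ij}-1}(a-\eta)=a^2-(a-\nu_{ij})^2+\nu_{ij}.\]
Now \eqref{eq:main} and Lemma~\ref{lem:plane} give
\begin{align*}
0&\leq\sum_{i\neq j}\bigl(\sigma_{ij}+2\gamma_{ij}-a^2-\nu_{ij}\bigr)\\
&\leq\sum_{i\neq j}\bigl(\sigma_{ij}-(a-\nu_{ij})^2\bigr)
\leq-\sum_{i<j}(\nu_{ij}-\nu_{ji})^2.
\end{align*}
So equality holds throughout. Thus $\nu_{ij}=\nu_{ji}$ and
$\sigma_{ij}=(a-\nu_{ij})^2$, and the crosses of each window occupy the
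lowest heights $q,q+1,\dots$.

Put $N(j)=\supp\pos(g_j)$. Then $j\notin N(j)$, since otherwise
subtracting the $j$th entry from both sides would give two words of
$\cB$ with the same image. We have $\nu_{ij}>0$ exactly when $|N(j)|=2$
and $i\in N(j)$, and this relation is symmetric. If $\nu_{ij}=0$, then
the cell labeled $(1,1)$ is a square cell. So $us_i=vs_j$ for some
$u,v\in[1,q]$, and $u,v$ are not both at most $a$. In all cases,
\begin{equation}\label{eq:tour}
g_i=g_j\quad\text{or}\quad i\in N(j)\quad\text{or}\quad j\in N(i).
\end{equation}

Suppose $K=\{j:|N(j)|=2\}$ is non-empty. Then $N$ defines a $2$-regular
graph on $K$. By \eqref{eq:tour}, an index $l\notin K$ would satisfy
$K\subseteq N(l)$, which is impossible. So $K$ contains all $n$ indices,
and by \eqref{eq:tour} non-adjacent vertices have the same neighbors.
This is impossible for $n\geq5$.

Hence $|N(j)|\leq1$ for all $j$, and at most $n$ unordered pairs have
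$g_i\neq g_j$. As $2(n-2)>n$, all the $g_j$ but at most one share a
value $g$. If all of them do, then $g=0$ because $j\notin N(j)$, and the
tiling is regular.

Otherwise let $x$ be the exceptional index. By \eqref{eq:tour},
$g=us_x$ for some $u\in[1,a]$. If $g_x=vs_l$ with $v\in[1,a]$, then
$(q-u)s_x+(q-v)s_l=0$, which is impossible. So $g_x=0$. It follows that
$qG$ is generated by $g\neq0$, and that $qg=0$.

Consider a non-trivial character $\chi$ of $G$ whose values are $q$th
roots of unity, and let $y$ be the number of indices with $\chi(s_i)=1$.
Each sum $\sum_{k=1}^a\chi(s_i)^k$ equals $a$ or $-1$. The identity
$\sum_{\beta\in\cB}\chi(\phi(\beta))=0$ therefore becomes Lloyd's
equation,
\[q^2y^2-q(2n+q-4)y+(n-1)(n-2)=0.\]
Take $\chi(z)=\psi(qz)$, where $\psi$ is a non-trivial character of
$qG$. Then $y=1$, which gives $n=2q+1$. The other root is then $4-2/q$.
For $l\neq x$, the subgroup generated by $s_x$ and $s_l$ contains $qG$
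and has order at most $q^2<|G|$. A non-trivial character that is trivial
on this subgroup has $y\geq2$. So $4-2/q$ is an integer, and
$(n,a)=(5,1)$.
\qed\end{proof}

\begin{remark}
The irregular case at the end of the proof does occur. In
$\Z_4\times\Z_2^2$, the sums of at most two distinct elements among
\[(2,0,0),\quad(1,0,0),\quad(1,1,0),\quad(1,0,1),\quad(3,1,1)\]
give every group element exactly once. Thus the statement in the first
arXiv version of \cite{WS} that $\cB(5,2,1,0)$ splits only $\Z_2^4$
needs amending. The list of dimensions given there is unaffected.
\end{remark}

\begin{theorem}\label{th:semi}
For every $t\geq2$ and $\kp\geq1$, the ball $\cB(n,t,\kp,0)$ does not
lattice-tile $\Z^n$ when $n$ is sufficiently large.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:two} we may assume $t\geq3$. Implied constants depend
only on $t$ and $a$. By Lemma~\ref{lem:descent}, for $1\leq k\leq t-1$
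and $0\neq\delta\in G$,
\begin{equation}\label{eq:shift}
|\{w\in\cB_k:\delta+\phi(w)\in\phi(\cB_k)\}|=O(n^{k-1}).
\end{equation}

By Lemmas~\ref{lem:main} and~\ref{lem:cross},
$\Em\leq\Cr=O(n^{t-1})$. Suppose a pair $(i,j)$ has $us_i\neq vs_j$ for
all $u,v\in[1,q]$. By \eqref{eq:shift} with $k=t-2$, the cell labeled
$(1,1)$ fails to be a square cell in $\Omega(n^{t-2})$ of its windows.
So there are only $O(n)$ such pairs. Every other pair has $g_i=g_j$,
unless one of $g_i,g_j$ is the image of a word of weight one on the
other coordinate. This last case also occurs only $O(n)$ times.

Hence there is $g\in G$ for which $J=\{j:g_j=g\}$ has a complement $Y$
of size $O(1)$. More than half of the words of $\cB$ are supported on
$J$, so the $s_j$ with $j\in J$ generate $G$. If $g=0$, the tiling is
regular, and Lemma~\ref{lem:reg} bounds $n$. Assume that $g\neq0$.

We claim that $Y\subseteq\supp\pos(g)$. Fix $y\in Y$. For each of the
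$\Theta(n^{t-1})$ words $w$ of weight $t-1$ supported on $J$, put
$\beta=\pos(g-s_y+\phi(w))$. If $\beta_y=a$, then
$g-g_y+\phi(w)\in\phi(\cB_{t-1})$. By \eqref{eq:shift}, this happens for
$O(n^{t-2})$ words $w$.

Suppose instead that $\beta_y<a$. If some $l\in J$ lay in $\supp\beta$
but not in $\supp w$, then the distinct words $(q-\beta_l)e_l+w$ and
$e_y+\beta-\beta_le_l$ of $\cB$ would have the same image. So
$\beta=\gamma+\beta'$, where $\gamma$ is supported on $Y$ and
$\supp\beta'\subseteq\supp w$. There are $O(1)$ choices of $\gamma$. By
\eqref{eq:shift}, some $w$ must have $g-s_y=\phi(\gamma)$. For this $w$
we get $\beta'=w$, so $\wt(\gamma)\leq1$. Thus $\pos(g)=e_y+\gamma$,
which proves the claim. In particular, $|Y|\leq t$.

The differences $s_j-s_{j'}$ with $j,j'\in J$ are annihilated by $q$, so
they generate a proper subgroup of $G$. Choose a character $\chi$ of
prime order $p$ that is trivial on it. Then $\chi(s_j)=\tau$ for all
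$j\in J$, where $\tau$ is a primitive $p$th root of unity. With
$\xi=\tau+\dots+\tau^a$,
\[0=\sum_{\beta\in\cB}\chi(\phi(\beta))=\sum_{k=0}^t\binom{|J|}k\xi^kR_{t-k}.\]
Here $R_r=O(1)$ is the character sum over the words of $\cB_r$ supported
on $Y$, and $R_0=1$.

If $\xi\neq0$, then after replacing $\chi$ by a Galois conjugate we have
$|\xi|\geq1$. The term $k=t$ then dominates for large $n$, a
contradiction. So $\xi=0$, which gives $p\mid a$ and $R_t=0$. However,
$|Y|\leq t$ implies
\[R_t=\prod_{y\in Y}\bigl(1+\chi(s_y)+\dots+\chi(s_y)^a\bigr),\]
and since $p\mid a$, every factor is $1$ or $q$. This is again a
contradiction.
\qed\end{proof}

\section{Conclusion}\label{sec:conc}

We have classified the parameters of lattice tilings by two-error balls
with $\kp>\km$. For more errors, Theorems~\ref{th:general}
and~\ref{th:semi} combine as follows.

\begin{corollary}\label{cor:finite}
For every $t\geq2$ and $\kp>\km\geq0$, the ball $\cB(n,t,\kp,\km)$
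lattice-tiles $\Z^n$ for only finitely many $n$.
\end{corollary}

For $t=2$ and $\kp>\km\geq1$, the existence of non-lattice tilings is
now equivalent to the classical problem of perfect two-error codes over
alphabets whose size is not a prime power. That problem is still open;
see \cite{Ben} for recent progress.

Our results do not classify all limited-magnitude tilings. For
$t\geq3$, we have not settled the dimensions below the bounds of
Theorems~\ref{th:general} and~\ref{th:semi}. For $\km=0$, we treated only
lattice tilings. Finally, when $\kp=\km$ every cell lies in the square
of its own window, so Lemma~\ref{lem:main} carries no information. The
symmetric case appears to need a different method.

\end{document}
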